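\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\V}{{\mathfrak D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Projective Schwarzian derivatives and univalence]{The sharp univalence
criterion for the projective Schwarzian derivative of virtual order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Sugawa proved that a meromorphic function on the unit disk is univalent
if its projective Schwarzian derivative of virtual order $3$ has hyperbolic norm
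at most $3/2.$ We show that the best possible constant is $16\sqrt3/9.$
Under the sharp condition the image is a Jordan domain, unless it is a M\"obius
image of a parallel strip. We also find the best bound for the norm of the
classical Schwarzian in terms of the projective Schwarzian of any virtual order,
which yields a univalence criterion of every order.
\end{abstract}

\maketitle

\section{Introduction}

The Schwarzian derivative
$$
Sf=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2
$$
measures how far a nonconstant meromorphic function $f$ is from being a M\"obius
transformation. On the unit disk $\D=\{z\in\C:|z|<1\},$ its size is naturally
expressed by means of the norms
$$
\|\varphi\|_c=\sup_{z\in\D}(1-|z|^2)^c|\varphi(z)|.
$$
The following criterion is due to Nehari \cite{Nehari}, and its sharpness to
Hille \cite{Hille}.

\begin{Thm}[Nehari]\label{Thm:N}
A nonconstant meromorphic function $f$ on $\D$ with $\|Sf\|_2\le2$ is univalent.
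No larger constant has this property.
\end{Thm}

The borderline case is represented by the function
$$
l(z)=\log\frac{1+z}{1-z},\qquad Sl(z)=\frac{2}{(1-z^2)^2},
$$
which maps $\D$ onto a parallel strip.

Kim and Sugawa \cite{KS} introduced a sequence of higher-order analogues $V^nf$
of $Sf,$ the \emph{projective Schwarzian derivatives} of virtual order $n,$ whose
norms $\|V^nf\|_n$ have the same M\"obius invariance as $\|Sf\|_2.$ The first new
member of the sequence is
\begin{equation}\label{eq:Vf}
Vf(z)=V^3f(z)=(Sf)'(z)-\frac{4\bar z}{1-|z|^2}Sf(z),
\end{equation}
and their main theorem reads as follows.

\begin{Thm}[Kim and Sugawa]\label{Thm:KS}
Every univalent meromorphic function $f$ on $\D$ satisfies the sharp inequality
$\|Vf\|_3\le16.$ A nonconstant meromorphic function $f$ on $\D$ with
$\|Vf\|_3\le3/2$ is univalent.
\end{Thm}

They deduced the second assertion from Theorem \ref{Thm:N} through the estimate
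$\|Sf\|_2\le(4/3)\|Vf\|_3.$ They also remarked that $3/2$ did not seem to be
optimal, and showed that the optimal constant is at most
$\|Vl\|_3=16\sqrt3/9\approx3.0792.$ We are not aware of any later improvement of
either bound. The purpose of the present paper is to close the gap.

\begin{thm}\label{thm:main}
Let $f$ be a nonconstant meromorphic function on $\D.$ If
$$
\|Vf\|_3\le\frac{16\sqrt3}{9},
$$
then $f$ is univalent in $\D.$ The constant $16\sqrt3/9$ is best possible.
\end{thm}

Two well-known supplements to Theorem \ref{Thm:N}, due to Gehring and Pommerenke
\cite{GP} and to Ahlfors and Weill \cite{AW}, have exact counterparts here.

\begin{thm}\label{thm:ext}
Let $f$ be as in Theorem \ref{thm:main}, with $\|Vf\|_3\le16\sqrt3/9.$
\begin{enumerate}
\item[(i)] The function $f$ extends to a spherically continuous map on
$\overline\D.$ The extension is injective, so that $f(\D)$ is a Jordan domain,
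unless $f=M\circ l\circ T$ for a M\"obius transformation $M$ and an analytic
automorphism $T$ of $\D.$
\item[(ii)] If $\|Vf\|_3\le(16\sqrt3/9)k$ with $0<k<1,$ then $f$ extends to a
quasiconformal map of the Riemann sphere whose complex dilatation is bounded
by $k.$
\end{enumerate}
\end{thm}

We also determine how much can be obtained by a reduction to Theorem
\ref{Thm:N}, and we do so for all orders at once. Put
$$
\gamma_n=\frac{(n+1)!}{6}\max_{0\le r\le1}r^{n-2}(1-r^2)^2
=\frac{8\,(n+1)!}{3}\cdot\frac{(n-2)^{(n-2)/2}}{(n+2)^{(n+2)/2}}.
$$

\begin{thm}\label{thm:norm}
Let $n\ge3.$ Every locally univalent meromorphic function $f$ on $\D$ satisfies
$$
\gamma_n\|Sf\|_2\le\|V^nf\|_n,
$$
and $\gamma_n$ is the largest constant for which this is true. In particular,
such a function is univalent if $\|V^nf\|_n\le2\gamma_n.$
\end{thm}

Since $\gamma_3=64/(25\sqrt5),$ the condition $\|Vf\|_3\le c$ implies Nehari's
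condition only for $c\le128/(25\sqrt5)\approx2.2897.$ Thus Theorem
\ref{thm:main} cannot be derived from Theorem \ref{Thm:N}. For $n\ge4$ we do not
claim that $2\gamma_n$ is the best constant for univalence.

The paper is organized as follows. In Section 2 we recall the definition of
$V^nf,$ prove Theorem \ref{thm:norm}, and transfer the problem to a strip.
Section 3 provides some positive convolution kernels. They are used in Section 4
for the main step: along each hyperbolic geodesic, the potential $q$ of the
linear differential equation associated with $f$ satisfies a Riccati inequality
$q\ge v'+v^2.$ Under Nehari's condition one can simply take $v=0,$ whereas in
our case $q$ may change sign. Theorems \ref{thm:main} and \ref{thm:ext} are
proved in Section 5, which ends with examples.

\section{Projective Schwarzian derivatives and their norms}

Write $\partial=\partial/\partial z$ and $\eta=\bar z/(1-|z|^2).$ Following
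\cite[\S5]{KS}, we define the covariant derivatives of $Sf$ with respect to the
hyperbolic metric $|dz|/(1-|z|^2)$ by
$$
\V^2f=Sf,\qquad \V^{n+1}f=(\partial-2n\eta)\V^nf\quad(n\ge2).
$$
Then $V^nf=T_n(\V^2f,\dots,\V^nf),$ where $T_0=1,$ $T_1=0,$ $T_2=x_2$ and
$$
T_n=\sum_{j=2}^{n-1}x_{j+1}\frac{\partial T_{n-1}}{\partial x_j}
+\frac{x_2}2\sum_{j=1}^{n-1}\binom nj T_{j-1}T_{n-j-1}\quad(n\ge3).
$$
By induction, $T_n-x_n$ is a linear combination of monomials
$x_{j_1}\cdots x_{j_d}$ with $d\ge2$ and $j_1+\dots+j_d=n.$ We will use the
following invariance property.

\begin{lem}[{\cite[\S5]{KS}}]\label{lem:inv}
If $M$ is a M\"obius transformation and $T$ is an analytic automorphism of $\D,$
then $V^n(M\circ f\circ T)=(V^nf)\circ T\cdot(T')^n$ for $n\ge2.$ Hence
$\|V^n(M\circ f\circ T)\|_n=\|V^nf\|_n.$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Since $f$ is locally univalent, $Sf$ is holomorphic. Using $\partial\eta=\eta^2,$
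we see by induction that $\V^jf$ is a polynomial in $\eta$ with holomorphic
coefficients, that its top term is $(-1)^j\frac{(j+1)!}{6}\eta^{j-2}Sf,$ and that
the other coefficients are constant multiples of derivatives of $Sf.$ The
monomials in $T_n-x_n$ have degree at most $n-4$ in $\eta.$ Therefore
$$
V^nf=(-1)^n\frac{(n+1)!}{6}\,\eta^{n-2}Sf+\sum_{j=0}^{n-3}\eta^jF_j
$$
with holomorphic functions $F_j$ on $\D.$ On the circle $|z|=r$ we have
$z\eta=r^2/(1-r^2),$ so that $z^{n-2}\eta^jF_j$ has mean value zero there for
$j\le n-3.$ Taking the mean value of $z^{n-2}V^nf,$ we obtain
$$
\frac{(n+1)!}{6}\left(\frac{r^2}{1-r^2}\right)^{n-2}|Sf(0)|
\le\frac{r^{n-2}\|V^nf\|_n}{(1-r^2)^n}.
$$
The choice $r^2=(n-2)/(n+2)$ gives $\gamma_n|Sf(0)|\le\|V^nf\|_n.$ We apply this
to $f\circ T$ for all automorphisms $T$ and use Lemma \ref{lem:inv} to get the
asserted inequality.

If $Sf$ is a constant $\varepsilon>0,$ then $\|Sf\|_2=\varepsilon,$ and $\V^jf$
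reduces to its top term. Hence $\|V^nf\|_n=\gamma_n\varepsilon+O(\varepsilon^2)$
as $\varepsilon\to0,$ which proves the sharpness. The last assertion follows
from Theorem \ref{Thm:N}.
\end{proof}

From now on we consider $n=3$ only. At a point where $f$ is not locally
univalent, $Sf$ has a double pole and $(Sf)'$ a triple pole, so that $Vf$ is
unbounded nearby. Thus
\begin{equation}\label{eq:finite}
\|Vf\|_3<\infty\quad\Longrightarrow\quad
f\text{ is locally univalent and }\|Sf\|_2<\infty.
\end{equation}

The function $z=\tanh w$ maps the strip $\Pi=\{w=x+iy:|y|<\pi/4\}$ conformally
onto $\D,$ and the real axis onto the diameter $(-1,1).$ For a locally univalent
$f$ we set
\begin{equation}\label{eq:phi}
\phi(w)=(1-z^2)^2Sf(z),\qquad z=\tanh w.
\end{equation}
The chain rule for the Schwarzian gives $S(f\circ\tanh)=\phi-2.$

\begin{lem}\label{lem:strip}
For $w=x+iy\in\Pi$ and $z=\tanh w,$
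\begin{align*}
(1-|z|^2)^2|Sf(z)|&=\cos^2(2y)\,|\phi(w)|,\\
(1-|z|^2)^3|Vf(z)|&=\cos^3(2y)\,|\phi'(w)+4i\tan(2y)\phi(w)|.
\end{align*}
\end{lem}

\begin{proof}
We have $dz/dw=1-z^2$ and $|1-z^2|/(1-|z|^2)=1/\cos2y,$ which gives the first
formula. Applying $\partial/\partial w$ to the logarithm of the last identity, we
find $(1-z^2)\eta-z=-i\tan2y.$ Since $\phi'=(1-z^2)^3(Sf)'-4z\phi,$ it follows
that $\phi'+4i\tan(2y)\phi=(1-z^2)^3Vf.$
\end{proof}

For $f=l$ we have $\phi=2$ and $(1-|z|^2)^3|Vl|=8|\sin2y|\cos^22y.$ This is
maximal on the lines $y=\pm h,$ where $h\in(0,\pi/4)$ is given by
$\sin2h=1/\sqrt3.$ We fix the notation
\begin{equation}\label{eq:const}
a=4\tan2h=2\sqrt2,\qquad L=2a\cos^32h=\frac{16\sqrt3}{9}=\|Vl\|_3.
\end{equation}

\section{Positive kernels}

Let $\mu=\pi/(2h),$ and let $b$ be the unique positive number with
$$
b\tanh(hb)=a.
$$
The following lemma contains the numerical information that we need.

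\begin{lem}\label{lem:num}
We have $h<0.31,$ $\mu>5$ and $b^2>25/2.$ Consequently,
$$
\frac{\sqrt2\,a}{b^2-a^2}<\frac89,\qquad
\frac{b^2}{(b^2-a^2)\mu}<\frac59,\qquad
\frac{hL}{2a}<0.17.
$$
\end{lem}

\begin{proof}
Since $\sin0.62>0.62-0.62^3/6>0.58>1/\sqrt3,$ we have $h<0.31$ and
$\mu>\pi/0.62>5.$ For $\xi=5/\sqrt2$ we get $h\xi<0.31\cdot3.54<1.098<\log3,$ and
so $\xi\tanh h\xi<4\xi/5=a.$ Hence $b>5/\sqrt2.$ The remaining inequalities follow
from $a^2=8,$ $b^2-a^2>9/2$ and $L/(2a)=2\sqrt6/9<0.545.$
\end{proof}

We denote the Fourier transform on $\R$ by
$\hat g(\xi)=\int g(x)e^{-i\xi x}dx.$ The Poisson kernel
$$
\omega(x)=\frac1{2h\cosh\mu x}
$$
of the strip $|y|<h$ satisfies $\hat\omega(\xi)=1/\cosh h\xi,$ $\int\omega=1$ and
$|\omega'|\le\mu\omega.$ Moreover,
\begin{equation}\label{eq:omega}
\omega(x-s)+\omega(x+s)\le2\cosh(\mu s)\,\omega(x),
\end{equation}
because $\cosh\mu(x-s)\cosh\mu(x+s)=\cosh^2\mu x+\sinh^2\mu s\ge\cosh^2\mu x.$

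For $t>0,$ the function $e_t(x)=e^{-t|x|}/(2t)$ has Fourier transform
$1/(\xi^2+t^2).$ In view of the classical expansion
\begin{equation}\label{eq:tanh}
\frac{\tanh h\xi}{\xi}=\frac2h\sum_{j=1}^\infty\frac1{\xi^2+\mu_j^2},\qquad
\mu_j=(2j-1)\mu,
\end{equation}
the positive function $\chi=(2/h)\sum_je_{\mu_j}$ satisfies
\begin{equation}\label{eq:chi}
\hat\chi(\xi)=\frac{\tanh h\xi}{\xi},\qquad\int\chi=h.
\end{equation}
The positivity of our third kernel is less obvious.

\begin{lem}\label{lem:kappa}
There is a positive integrable function $\kappa$ on $\R$ whose Fourier transform is
$$
K(\xi)=\frac{b^2\tanh h\xi-a\xi}{(b^2-a^2)\,\xi\,(a-\xi\tanh h\xi)}.
$$
It satisfies $\mu\,\kappa*\omega\le(5/9)\,\omega.$
\end{lem}

\begin{proof}
The function $K$ is even and meromorphic on $\C.$ Its singularities at $0$ and at
the poles of $\tanh h\xi$ are removable, and
\begin{equation}\label{eq:Kmu}
K(i\mu)=\frac{b^2}{(b^2-a^2)\mu^2}.
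\end{equation}
Thus every pole of $K$ solves $\xi\tanh h\xi=a.$ By \eqref{eq:tanh},
$$
\Im(\xi\tanh h\xi)=\frac2h\Im(\xi^2)\sum_{j=1}^\infty
\frac{\mu_j^2}{|\xi^2+\mu_j^2|^2},
$$
so all solutions are real or purely imaginary. The real solutions $\pm b$ are
simple, and the numerator of $K$ vanishes there. Hence they are not poles.

The imaginary solutions are $\pm it_j,$ where $t_1<t_2<\cdots$ are the positive
zeros of $a+t\tan ht.$ Clearly $t_1>\mu.$ We have
$$
K(it)=\frac{b^2\tan ht-at}{(b^2-a^2)\,t\,(a+t\tan ht)}.
$$
At $t=t_j$ the numerator equals $-a(b^2+t_j^2)/t_j<0,$ while
$$
\frac d{dt}(a+t\tan ht)=\frac{\sin2ht+2ht}{2\cos^2ht}>0.
$$
Therefore the poles $\pm it_j$ are simple, and the two principal parts add up to
$\beta_j/(\xi^2+t_j^2)$ with $\beta_j>0.$

Let $Q_N$ be the boundary of the square
$\max\{|\Re\xi|,|\Im\xi|\}\le(N+\frac14)\pi/h,$ where $N$ is a large integer. Then
$|\tanh h\xi|=1$ on the horizontal sides, and $|\tanh h\xi|\to1$ uniformly on the
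vertical sides as $N\to\infty.$ Hence $K=O(1/N)$ on $Q_N,$ and
$\int_{Q_N}K(\zeta)(\zeta-\xi)^{-1}d\zeta\to0$ for fixed $\xi.$ The residue theorem
now yields
$$
K(\xi)=\sum_{j=1}^\infty\frac{\beta_j}{\xi^2+t_j^2}.
$$
So the even positive function $\kappa=\sum_j\beta_je_{t_j}$ has integral
$K(0)<\infty$ and Fourier transform $K.$ By \eqref{eq:omega} and $t_j>\mu,$
$$
\frac{\kappa*\omega(x)}{\omega(x)}\le\int\kappa(s)\cosh\mu s\,ds
=\sum_{j=1}^\infty\frac{\beta_j}{t_j^2-\mu^2}=K(i\mu).
$$
The last assertion follows from \eqref{eq:Kmu} and Lemma \ref{lem:num}.
\end{proof}

\section{A Riccati inequality}

The next result is the heart of the paper.

\begin{prop}\label{prop:riccati}
Let $q$ be a bounded holomorphic function on a strip $|\Im w|<h'$ with $h'>h,$
which is real on $\R.$ Put
$$
H(x)=q(x+ih)-\frac ia\,q'(x+ih),
$$
and suppose that
\begin{equation}\label{eq:hyp}
|1-H(x)|\le1\quad\text{and}\quad|q'(x)|\le\frac L2\qquad(x\in\R).
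\end{equation}
Then there are smooth real functions $m$ and $v$ on $\R$ such that
\begin{equation}\label{eq:riccati}
q=m+v',\qquad v^2\le\frac{49}{50}\,m,\qquad|v|\le0.17.
\end{equation}
\end{prop}

\begin{proof}
By Cauchy's estimates, each derivative of $q$ is bounded on $|\Im w|\le h.$ We
define smooth real functions on $\R$ by
$$
m=\omega*\Re H,\qquad p=\omega*\Im H,\qquad v=-\frac1a\,\chi*q',
$$
and claim that
\begin{equation}\label{eq:id}
q=m+v',\qquad v=\frac{a}{b^2-a^2}\,p-\kappa*m'.
\end{equation}

These identities are linear over $\R$ and do not depend on \eqref{eq:hyp}. It is
enough to prove them with $q(w)e^{-\varepsilon w^2},$ $\varepsilon>0,$ in place
of $q,$ because the kernels are integrable and we can let $\varepsilon\to0$ by
dominated convergence. After this replacement, the Fourier transform of
$q(\cdot\pm ih)$ is $e^{\mp h\xi}\hat q.$ Since
$\overline{H(x)}=q(x-ih)+(i/a)q'(x-ih),$ the transforms of $H$ and $\overline H$ are
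$$
(1+\xi/a)e^{-h\xi}\hat q\quad\text{and}\quad(1-\xi/a)e^{h\xi}\hat q,
$$
respectively. Writing $\tau=\tanh h\xi,$ we obtain
$$
\hat m=\frac{a-\xi\tau}{a}\,\hat q,\qquad
\hat p=-i\,\frac{\xi-a\tau}{a}\,\hat q,\qquad
\hat v=-\frac{i\tau}{a}\,\hat q.
$$
Hence $\hat m+i\xi\hat v=\hat q$ and
$$
\hat v-\frac a{b^2-a^2}\,\hat p
=-\frac ia\cdot\frac{b^2\tau-a\xi}{b^2-a^2}\,\hat q=-K(\xi)\,i\xi\,\hat m,
$$
which proves \eqref{eq:id}.

We return to the original function $q.$ The first condition in \eqref{eq:hyp}
implies $\Re H\ge0.$ Averaging it against $\omega$ gives $|1-m-ip|\le1,$ whence
$m\ge0$ and $p^2\le2m.$ Since $|m'|\le|\omega'|*\Re H\le\mu\,\omega*\Re H,$
Lemma \ref{lem:kappa} shows that
$$
|\kappa*m'|\le\mu\,\kappa*\omega*\Re H\le\frac59\,m.
$$
Therefore, by \eqref{eq:id} and Lemma \ref{lem:num},
\begin{equation}\label{eq:small}
|v|\le\frac89\sqrt m+\frac59\,m.
\end{equation}
On the other hand, the second condition in \eqref{eq:hyp} and \eqref{eq:chi} give
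\begin{equation}\label{eq:large}
|v|\le\frac{hL}{2a}<0.17.
\end{equation}
At a point where $\sqrt m\le0.18,$ we get $|v|\le(89/90)\sqrt m$ from
\eqref{eq:small}. At any other point, we get $|v|\le(17/18)\sqrt m$ from
\eqref{eq:large}. Since $(89/90)^2<49/50,$ the proof is finished.
\end{proof}

We now apply this to the Schwarzian derivative.

\begin{lem}\label{lem:apply}
Suppose that $\|Vf\|_3\le L,$ and let $\phi$ be given by \eqref{eq:phi}. Then the
function $q=1-\frac12\Re\phi$ on $\R$ admits a decomposition \eqref{eq:riccati}.
If $q$ vanishes identically, then $Sf=Sl.$
\end{lem}

\begin{proof}
By \eqref{eq:finite} and Lemma \ref{lem:strip}, $\phi$ is holomorphic on $\Pi$
and bounded on $|\Im w|\le h'$ for each $h'<\pi/4.$ Put
$\phi^*(w)=\overline{\phi(\bar w)}.$ Then $1-(\phi+\phi^*)/4$ is a holomorphic
extension of $q$ to $\Pi.$

We use Lemma \ref{lem:strip} on three lines. For $y=0$ it gives $|\phi'|\le L,$
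and so $|q'|\le L/2$ on $\R.$ For $y=\pm h$ it gives, in view of \eqref{eq:const},
$$
\Big|\phi(x\pm ih)\mp\frac ia\phi'(x\pm ih)\Big|\le2.
$$
In other words, both $G=\phi-(i/a)\phi'$ and $G_*=\phi^*-(i/a)(\phi^*)'$ have
modulus at most $2$ on the line $y=h.$ As $1-H=(G+G_*)/4$ on this line,
Proposition \ref{prop:riccati} applies.

If $q\equiv0,$ then $G+G_*=4,$ which forces $G=G_*=2$ on the line $y=h,$ and
hence on $\Pi.$ This means that $\phi-(i/a)\phi'=2$ and $\phi+(i/a)\phi'=2.$ Thus
$\phi=2,$ that is, $Sf=Sl.$
\end{proof}

\section{Applications to univalence criteria}

The reduction of univalence to a linear differential equation on a diameter is
Nehari's idea \cite{Nehari}, and the use of Riccati inequalities to rule out
oscillation is classical (see \cite[Chapter XI]{Hartman}). To treat the boundary
behavior at the same time, we work with the spherical derivative
$f^\#=|f'|/(1+|f|^2).$ This is a variant of the convexity arguments
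in \cite{GP}, \cite{CO} and \cite{CP}. Note that the distance from $0$ to
$\infty$ in the metric $|d\zeta|/(1+|\zeta|^2)$ is $\pi/2.$

\begin{lem}\label{lem:J}
Let $f$ be a locally univalent meromorphic function on $\D,$ let
$q=1-\frac12\Re\phi$ on $\R,$ and let $v$ be a smooth real function on $\R.$ Put
$g=f\circ\tanh,$ $u=(g^\#)^{-1/2}$ and $J=uu'-vu^2$ on $\R.$ Then
\begin{equation}\label{eq:J}
J'\ge\frac{1+J^2}{u^2}+(q-v'-v^2)u^2.
\end{equation}
\end{lem}

\begin{proof}
Since $Sg=\phi-2,$ we can write $g=Y_1/Y_2,$ where $Y=(Y_1,Y_2)$ solves
$Y''=(1-\phi/2)Y$ and $Y_1'Y_2-Y_1Y_2'=1.$ Then $u=|Y|$ in the Hermitian norm
of $\C^2.$ With $Z=Y'-vY$ we have $J=\Re\langle Z,Y\rangle$ and
$$
J'=|Y'|^2+qu^2-v'u^2-2vuu'=|Z|^2+(q-v'-v^2)u^2.
$$
By Lagrange's identity,
$|Z|^2u^2=|\langle Z,Y\rangle|^2+|Z_1Y_2-Z_2Y_1|^2\ge J^2+1.$
\end{proof}

\begin{prop}\label{prop:length}
If $\|Vf\|_3\le L,$ then
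$$
\int_{-1}^1f^\#(r)\,dr\le\pi.
$$
Equality is possible only if $f=M\circ l$ for a M\"obius transformation $M.$
\end{prop}

\begin{proof}
Take $m$ and $v$ from Lemma \ref{lem:apply}. Then $q-v'-v^2=m-v^2\ge m/50,$ and
\eqref{eq:J} gives
\begin{equation}\label{eq:arctan}
(\arctan J)'\ge g^\#+\frac{mu^2}{50(1+J^2)}.
\end{equation}
Integrating over $\R,$ we obtain $\int_{-1}^1f^\#dr=\int_\R g^\#dx\le\pi.$ If
equality holds, then $m\equiv0.$ By \eqref{eq:riccati} we have $v\equiv0$ and
$q\equiv0,$ so that $Sf=Sl$ by Lemma \ref{lem:apply}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\|Vf\|_3\le L$ and that $f(z_1)=f(z_2)$ for distinct points
$z_1,z_2\in\D.$ By Lemma \ref{lem:inv} we may replace $f$ by $M\circ f\circ T.$
So we may assume that $-1<z_1<z_2<1,$ that $f(z_1)=f(z_2)=\infty,$ and that $f$
vanishes at a point of the interval $(z_1,z_2).$ Then
$\int_{z_1}^{z_2}f^\#dr\ge\pi.$ As $f^\#>0$ everywhere, this contradicts
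Proposition \ref{prop:length}. Hence $f$ is univalent.

The sharpness was observed in \cite[\S6]{KS}, and we recall the argument. For
$\beta>0,$ Hille's function $f=\exp(i\beta l)$ is not univalent and satisfies
$Sf=(1+\beta^2)Sl.$ Thus $\|Vf\|_3=(1+\beta^2)L,$ which tends to $L$ as
$\beta\to0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(i) We may assume that $f(z)=z+O(z^3)$ near $0.$ We apply the above
considerations to $f(e^{i\theta}z)$ for a real number $\theta.$ Then $u(0)=1$
and $u'(0)=0,$ so that $J(0)=-v(0)\ge-1.$ Since $m-v^2\ge v^2/49$ and
$u'=J/u+vu,$ we deduce from \eqref{eq:J} and the Cauchy--Schwarz inequality that
$$
J'\ge\frac1{u^2}+\frac{J^2}{u^2}+\frac{v^2u^2}{49}
\ge\frac1{u^2}+\frac{(u')^2}{50}\ge\frac2{\sqrt{50}}\,\frac{|u'|}{u}.
$$
For $X>0$ we have $\int_0^Xu^{-2}dx\le\pi,$ and so $u^2\ge X/\pi$ somewhere in
$[0,X].$ Consequently,
$$
J(X)\ge-1+\frac1{\sqrt{50}}\log\frac X\pi.
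$$
By \eqref{eq:arctan},
$$
\int_{\tanh X}^1f^\#(re^{i\theta})\,dr\le\frac\pi2-\arctan J(X),
$$
and the right-hand side tends to $0$ as $X\to\infty,$ uniformly in $\theta.$
Hence $f(re^{i\theta})$ converges uniformly in the spherical metric as $r\to1,$
and $f$ extends continuously to $\overline\D.$

Since $f$ is univalent in $\D,$ the boundary values lie outside $f(\D).$ If the
extension is not injective, it therefore takes the same value at two points of
$\partial\D.$ Replacing $f$ by $M\circ f\circ T,$ we may assume that
$f(1)=f(-1)=\infty$ and $f(0)=0.$ Then $\int_{-1}^1f^\#dr\ge\pi,$ and the
equality statement in Proposition \ref{prop:length} gives the conclusion.

(ii) We use the standard argument with holomorphic motions. For $t\in\D,$ let
$f_t$ be the solution of $Sf_t=(t/k)Sf$ with $f_t(z)=z+O(z^3).$ It depends
holomorphically on $t,$ and $f_0$ is the identity. Since
$\|Vf_t\|_3\le|t|L,$ each $f_t$ is univalent by Theorem \ref{thm:main}. Thus
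$(f_t)_{t\in\D}$ is a holomorphic motion of $\D.$ By S\l odkowski's theorem
\cite{Slod}, it extends to a holomorphic motion of the Riemann sphere. In such a
motion, the map with parameter $t$ is quasiconformal with complex dilatation
bounded by $|t|$ (see \cite{BR}). It remains to note that $f=M\circ f_k$ for a
M\"obius transformation $M.$
\end{proof}

\begin{rem}
For a locally univalent $f,$ put $U=(1-|z|^2)^2|Sf|.$ Away from the zeros of $Sf$
we have $\partial\log U=Vf/(2Sf),$ and so
$(1-|z|^2)|\nabla U|=(1-|z|^2)^3|Vf|.$ Hence $\|Vf\|_3$ is the Lipschitz
constant of $U$ with respect to the metric $|dz|/(1-|z|^2).$ While Theorem
\ref{Thm:N} asks for $U\le2,$ Theorem \ref{thm:main} asks that this Lipschitz
constant be at most $16\sqrt3/9.$
\end{rem}

\begin{example}
Neither of Theorems \ref{Thm:N} and \ref{thm:main} contains the other. If $Sf$ is
a constant $c>0,$ then $\|Sf\|_2=c$ and $\|Vf\|_3=\gamma_3c.$ For
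$$
2<c\le\frac{L}{\gamma_3}=\frac{25\sqrt{15}}{36}\approx2.6896,
$$
Theorem \ref{thm:main} applies and Theorem \ref{Thm:N} does not. By Theorem
\ref{thm:norm}, the number $25\sqrt{15}/36$ is the largest value of $\|Sf\|_2$
under the hypothesis of Theorem \ref{thm:main}. In the other direction, if
$Sf(z)=(25\sqrt5/8)z,$ then $\|Sf\|_2=2,$ whereas
$\|Vf\|_3\ge|Vf(0)|=25\sqrt5/8>L.$
\end{example}

\begin{thebibliography}{10}

\bibitem{AW}
L.~V. Ahlfors and G.~Weill, \emph{A uniqueness theorem for Beltrami equations},
Proc. Amer. Math. Soc. \textbf{13} (1962), 975--978.

\bibitem{BR}
L.~Bers and H.~L. Royden, \emph{Holomorphic families of injections},
Acta Math. \textbf{157} (1986), 259--286.

\bibitem{CO}
M.~Chuaqui and B.~Osgood, \emph{General univalence criteria in the disk:
extensions and extremal function}, Ann. Acad. Sci. Fenn. Math. \textbf{23}
(1998), 101--132.

\bibitem{CP}
M.~Chuaqui and Ch.~Pommerenke, \emph{Characteristic properties of Nehari
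functions}, Pacific J. Math. \textbf{188} (1999), 83--94.

\bibitem{GP}
F.~W. Gehring and Ch.~Pommerenke, \emph{On the Nehari univalence criterion and
quasicircles}, Comment. Math. Helv. \textbf{59} (1984), 226--242.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Hille}
E.~Hille, \emph{Remarks on a paper by Zeev Nehari}, Bull. Amer. Math. Soc.
\textbf{55} (1949), 552--553.

\bibitem{KS}
S.-A Kim and T.~Sugawa, \emph{Geometric invariants associated with projective
structures and univalence criteria}, Tohoku Math. J. (2) \textbf{63} (2011),
41--57; arXiv:0912.0344.

\bibitem{Nehari}
Z.~Nehari, \emph{The Schwarzian derivative and schlicht functions},
Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

\bibitem{Slod}
Z.~S\l odkowski, \emph{Holomorphic motions and polynomial hulls},
Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

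\end{thebibliography}

\end{document}
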